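\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fr}{\mathfrak}
\newcommand{\XX}{\mathfrak X}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}

\title[Modality-regular subgroups]{Subgroups of a reductive group $G$\\ whose actions on all $G$-varieties\\ are modality-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected closed subgroup of a connected reductive group $G$ in characteristic zero. We obtain two main results on the actions of $H$ on $G$-varieties. First, we solve Popov's problem of describing the subgroups $H$ for which all these actions are modality-regular. We give a necessary and sufficient condition in terms of the stabilizers of $H$ on the flag varieties of $G$. Besides the Borel subgroups of Vinberg's theorem, it is satisfied, for instance, by all split symmetric subgroups of simple groups. Secondly, for an arbitrary $H$ and an arbitrary irreducible $G$-variety $X$, we prove that the maximal $H$-modality of the birational $G$-models of $X$ is the complexity of $X$ plus the $H$-modality of the horospherical space attached to $X$. This contains the theorems of Akhiezer and Vinberg on modality and complexity.
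\end{abstract}

\maketitle

\section{Introduction}

When a connected algebraic group $H$ acts on an irreducible variety $X$, the orbits in general position depend on
\[
d(H:X):=\dim X-\max_{x\in X}\dim H\cdot x
\]
parameters, but special orbits may form larger families. The greatest number of parameters in a family of orbits is the \emph{modality} $\md(H:X)$. The action is \emph{modality-regular} if these two numbers are equal. For such an action, an open orbit forces the set of all orbits to be finite. The theory of equivariant embeddings rests on a few results that control the modality when the action of $H$ extends to a connected reductive group $G$.

The first concerns tori: all their actions are modality-regular \cite[Prop.~1]{V86}. Popov \cite{Po17} proved that the only other connected affine groups with this property are the products of a torus and $\mathbf G_a$.

The second is Vinberg's theorem \cite{V86}, whose spherical case is also due to Brion \cite{Br86}. A Borel subgroup $B$ of $G$ and its unipotent radical $U$ act modality-regularly on every irreducible $G$-variety $X$. The number $c(X):=d(B:X)$ is called the \emph{complexity} of $X$.

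The third is Akhiezer's theorem \cite{A85}, \cite{A88}: $c(X)$ is the maximal modality of $G$ itself on the $G$-varieties equivariantly birational to $X$.

In this paper we let $H$ be an arbitrary connected closed subgroup of $G$; the ground field has characteristic zero. We call $H$ a \emph{modality-regular subgroup} of $G$ if it acts modality-regularly on every irreducible $G$-variety. The problem of classifying these subgroups is raised in \cite[Sect.~1]{Po17}, where the known examples are those listed above. We show that the property can be tested on varieties of two very simple kinds.

Those of the first kind are the \emph{horospherical spaces} $G/S$, where $S$ is a connected subgroup lying between a parabolic subgroup and its commutator subgroup. They are torus bundles over flag varieties. Those of the second kind are certain $\mathbf P^3$-bundles $X_\alpha$ over flag varieties, one for each simple root $\alpha$; they are defined in Section~4. The following is a part of Theorem~\ref{main} below.

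\begin{theorem}\label{t1}
The following properties are equivalent:
\begin{enumerate}[\rm(i)]
\item $H$ is a modality-regular subgroup of $G$;
\item $H$ acts modality-regularly on the horospherical spaces of $G$ and on the varieties $X_\alpha$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} turns (ii) into finitely many conditions on the stabilizers of $H$ on the flag varieties. For simple $G$, we deduce the following in Section~8.
\begin{itemize}
\item A modality-regular subgroup is either a Borel subgroup or has finite general stabilizers on $G/B$.
\item The reductive spherical modality-regular subgroups are exactly the split symmetric subgroups, ${\rm Sp}_{2n}\subset{\rm SL}_{2n+1}$, and ${\rm GL}_n\subset{\rm SO}_{2n+1}$. Thus Vinberg's theorem holds, for example, for ${\rm SO}_n\subset{\rm SL}_n$.
\item The kernel of a nondegenerate additive character of $U$ is modality-regular.
\end{itemize}
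Our answer to the problem is a criterion rather than a list. A list of groups cannot be expected, because every connected affine algebraic group turns out to be a modality-regular subgroup of some ${\rm SL}_n$.

Our second main result needs no assumption on $H$. To every irreducible $G$-variety $X$ there is attached a horospherical space $G/S_X$, its \emph{horospherical type} \cite{Kn90}; see Section~3.

\begin{theorem}\label{t2}
For every irreducible $G$-variety $X$,
\begin{equation}\label{e:max}
\max_{X'}\md(H:X')=c(X)+\md(H:G/S_X),
\end{equation}
where $X'$ runs over the irreducible $G$-varieties equivariantly birational to $X$. The maximum is attained on a projective variety.
\end{theorem}

For $H=G$ this is Akhiezer's theorem. For $H=B$ and $H=U$ it gives Vinberg's theorem, by the Bruhat decomposition. It also shows that \emph{all equivariant open embeddings of a homogeneous space $G/K$ contain only finitely many $H$-orbits if and only if $K$ is spherical and $H$ has finitely many orbits on $G/S_{G/K}$}.

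The proof of Theorem~\ref{t1} uses a formula for $d(G:X\times Y)$, valid for any two irreducible $G$-varieties (Theorem~\ref{prod}). It reduces the computation of the codimension of a general double coset of two arbitrary subgroups of $G$ to flag varieties.

Some related results should be mentioned. Panyushev \cite{Pa95} expressed the invariants of the doubled action on $X\times X^*$ through the complexity and the rank of $X$. Aizenbud and Gourevitch \cite{AG23} showed that the modality of a parabolic subgroup on a smooth $G$-variety depends only on its Richardson orbit, and Avdeev and Petukhov \cite{AP14} proved a similar statement for spherical actions on flag varieties; Lemma~\ref{assoc} is of the same nature. Our tools are the local structure theorem \cite{BLV86}, \cite{Kn94}, the contraction of actions \cite{Po86}, \cite{V86}, and Knop's theory of the moment map and of invariant valuations \cite{Kn90}, \cite{Kn93}, \cite{Kn94}.

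Section~2 fixes the notation, and Section~3 recalls what we need about modality and complexity. Theorem~\ref{main} is stated in Section~4. Section~5 deals with orbits in general position, and Section~6 with special orbits. Theorems~\ref{t2} and~\ref{main} are proved in Section~7, and Section~8 contains the applications.

\section{Conventions, notation, and terminology}

The ground field $k$ is algebraically closed of characteristic zero. Subgroups are closed, and subvarieties are locally closed. Standard facts on algebraic transformation groups can be found in \cite{PV94} and \cite{Ti11}. For a connected affine algebraic group $K$, we denote by $\fr k$, $K'$, $K_u$, and $\XX(K)$ its Lie algebra, commutator subgroup, unipotent radical, and character group.

Throughout, $G$ is a connected reductive group and $H$ is a connected subgroup of $G$. We fix opposite Borel subgroups $B$, $B^-$ and put $T=B\cap B^-$, $U=B_u$. Let $W$ be the Weyl group and $\Pi$ the set of simple roots. For $\alpha\in\Pi$, let $e_\alpha$, $f_\alpha$ be root vectors with $[e_\alpha,f_\alpha]=\alpha^\vee$. A parabolic subgroup $P\supseteq B$ is called \emph{standard}. Its Levi subgroup always means the one containing $T$. We write $\Pi_P$ for the set of simple roots of this Levi subgroup and $P^-$ for the opposite parabolic subgroup. We identify $\fr g^*$ with $\fr g$ by an invariant form that is rational and positive definite on the cocharacters of $T$.

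Passing to a finite covering of $G$ does not affect our statements, so we assume that $G$ is the product of a torus and a simply connected semisimple group. Then the Levi subgroups of $G$ and their products have trivial Picard groups. Hence every line bundle on a smooth variety acted on by such a group is linearizable \cite{KKLV89}. A rational section of a linearized line bundle on a smooth variety is a semi-invariant of every connected subgroup that preserves its divisor \cite{KKV89}.

A \emph{projective $G$-variety} is a closed $G$-stable subvariety of the projectivization of a $G$-module. By \cite{Su74}, a normal $G$-variety is covered by $G$-stable open subsets, each of which embeds equivariantly into such a projective space.

\section{Modality and complexity}

\subsection{Modality}
For an irreducible $H$-variety $X$, we have $d(H:X)=\operatorname{tr\,deg}_kk(X)^H$. This number does not change under dominant generically finite equivariant maps. For any $H$-variety $X$, the modality is the maximum of $d(H:Z)$ over the irreducible $H$-stable subvarieties $Z$. The sets $X_j:=\{x\in X\mid\dim H\cdot x\leqslant j\}$ are closed, and
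\begin{equation}\label{e:mod}
\md(H:X)=\max_j(\dim X_j-j)=\dim\{(h,x)\mid h\cdot x=x\}-\dim H .
\end{equation}
Let $X$ be a smooth irreducible $G$-variety with the moment map $\mu\colon T^*X\to\fr g$. Then $\mu^{-1}(\fr h^\perp)$ is the union of the conormal bundles of the $H$-orbits, so
\begin{equation}\label{e:mu}
\md(H:X)=\dim\mu^{-1}(\fr h^\perp)-\dim X .
\end{equation}
The modality of the image of an equivariant surjection does not exceed that of the source \cite[Lem.~3]{Po17}. For a torus, the stabilizer of a general point is the kernel of the action, and the action is modality-regular \cite[Lem.~4]{Po17}.

For an irreducible $K$-variety $Y$, let $\Lambda_K(Y)\subseteq\XX(K)_\QQ$ be the span of the weights of the $K$-semi-invariant rational functions on $Y$. If $K$ is a torus, its general orbits have dimension $\dim\Lambda_K(Y)$.

\subsection{Horospherical spaces}\label{s:horo}
Let $P$ be a parabolic subgroup and $T_P:=P/P'$. For $z=gP\in G/P$, let $A_z\subseteq T_P$ be the identity component of the image of $g^{-1}H_zg=P\cap g^{-1}Hg$.

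Let $Z\subseteq G/P$ be an irreducible $H$-stable subvariety. The torus $T_P$ acts on the preimage of $Z$ in $G/P'$, and hence on the rational quotient of this preimage by $H$. For general $z\in Z$, the group $A_z$ is the identity component of the kernel of the latter action. So it does not depend on $z$, and we denote it by $A_Z$. We put $A_\gen:=A_{G/P}$. By noetherian induction,
\begin{equation}\label{e:strat}
\begin{minipage}{0.85\textwidth}
$G/P$ is a finite union of irreducible $H$-stable subvarieties, on each of which $\dim H_z$ and $A_z$ are constant.
\end{minipage}
\end{equation}

Let $C\subseteq T_P$ be a subtorus and $S$ its preimage in $P$. The fibers of $G/S\to G/P$ are copies of $T_P/C$, on which the groups $H_z$ act by translations. Therefore
\begin{equation}\label{e:horo}
\begin{split}
\md(H:G/S)&=\max_Z\big(d(H:Z)+\dim T_P/A_ZC\big),\\
d(H:G/S)&=d(H:G/P)+\dim T_P/A_\gen C .
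\end{split}
\end{equation}

Now let $P$ be standard with Levi subgroup $L$, and let $\Xi$ be a subspace of $\XX(P)_\QQ=\XX(L)_\QQ$. Let $L_\Xi$ be the identity component of the common kernel of the characters of $L$ that lie in $\Xi$, and put
\[
S(P,\Xi):=L_\Xi P_u^- .
\]
Let $Y$ be an irreducible $P^-$-variety. The action of the torus $T_{P^-}$ on the rational quotient of $Y$ by $(P^-)'$ shows that
\begin{equation}\label{e:SY}
d(S(P,\Xi):Y)=d(P^-:Y)+\dim\big(\Lambda_{P^-}(Y)\cap\Xi\big).
\end{equation}

\subsection{Local structure}\label{s:lst}
Let $X$ be an irreducible $G$-variety. Denote by $\PP(X)$ the set of the stabilizers in $G$ of the $B$-stable effective divisors, including the zero divisor, on the smooth locus of $X$. It consists of standard parabolic subgroups and is an equivariant birational invariant of $X$. It is closed under intersections, since divisors can be added. Its smallest element is denoted by $P(X)$. Similarly, $\PP^-(X)$ is the set of standard $Q$ such that $Q^-$ is the stabilizer of a $B^-$-stable effective divisor.

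A simple root $\alpha$ \emph{moves} a $B$-stable divisor if $\alpha\notin\Pi_Q$, where $Q$ is the stabilizer of the divisor. The same term is used for $B^-$-stable divisors. The divisor of a highest weight section of weight $\lambda$ is moved exactly by those $\alpha\in\Pi$ that are not orthogonal to $\lambda$. Hence all such weights $\lambda$ are orthogonal to $\Pi_{P(X)}$.

We use the following form of the local structure theorem \cite{BLV86}, \cite[Thm.~2.3, Prop.~2.4]{Kn94}.

\smallskip
\noindent\emph{Let $X$ be smooth, let $Q$ be the stabilizer of a $B$-stable effective divisor $D$, and let $M$ be the Levi subgroup of $Q$. Then $X\setminus D$ contains a closed $M$-stable subvariety $X_M$ such that the action map $Q_u\times X_M\to X\setminus D$ is an isomorphism. If $Q=P(X)$, then $M'$ acts trivially on $X_M$.}
\smallskip

We put
\[
\Lambda(X):=\Lambda_B(X),\qquad r(X):=\dim\Lambda(X),\qquad S_X:=S(P(X),\Lambda(X)).
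\]
If $L$ is the Levi subgroup of $P(X)$, then $L_{\Lambda(X)}$ acts trivially on $X_L$, and
\begin{equation}\label{e:dim}
\dim X_L=c(X)+r(X),\qquad \dim X=c(X)+r(X)+\dim P(X)_u .
\end{equation}

Suppose that $X$ is projective with homogeneous coordinate ring $R$. By the Lie--Kolchin theorem, every $B$-stable divisor lies in the zero set of a highest weight vector of $R$. Likewise, every $B$-semi-invariant rational function is the quotient of two such vectors of the same degree. In particular, $P(X)$ is the common stabilizer of the highest weight lines in $R$.

\section{Main result: formulation}

For $\alpha\in\Pi$, let $P^\alpha\supseteq B^-$ be the parabolic subgroup whose Levi subgroup has as simple roots $\alpha$ and all simple roots orthogonal to $\alpha$. This Levi subgroup has a simple factor of rank one with the root $\alpha$, which gives a surjection
\[
\pi_\alpha\colon P^\alpha\to{\rm PGL}_2 .
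\]
Let ${\rm PGL}_2$ act by left multiplication on the projectivization $\mathbf P^3$ of the space of $2\times2$ matrices, and put $X_\alpha:=G\times^{P^\alpha}\mathbf P^3$.

\begin{theorem}\label{main}
Let $H$ be a connected subgroup of a connected reductive group $G$. The following properties are equivalent:
\begin{enumerate}
\item[\rm(M)] $H$ acts modality-regularly on every irreducible $G$-variety;
\item[\rm(T)] $H$ acts modality-regularly on the horospherical spaces of $G$ and on the varieties $X_\alpha$, $\alpha\in\Pi$;
\item[\rm(G)] the following two conditions hold:
\begin{enumerate}
\item[\rm(G1)] for every parabolic subgroup $P$ and every irreducible $H$-stable subvariety $Z$ of $G/P$,
\[
d(H:Z)+\dim A_\gen/(A_\gen\cap A_Z)\leqslant d(H:G/P);
\]
\item[\rm(G2)] $\pi_\alpha(P^\alpha\cap g^{-1}Hg)\neq{\rm PGL}_2$ for every $\alpha\in\Pi$ and general $g\in G$.
\end{enumerate}
\end{enumerate}
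If they hold, then for every irreducible $G$-variety $X$,
\[
\md(H:X)=d(H:X)=c(X)+d(H:G/S_X).
\]
\end{theorem}

\begin{remarks}\

1. It suffices to check (G1) for the standard $P$ and for the members $Z$ of a decomposition \eqref{e:strat}. So (G) consists of finitely many conditions.

2. Condition (G2) holds for every solvable $H$. If $H$ is unipotent, then (G1) says just that $H$ acts modality-regularly on the flag varieties.
\end{remarks}

\section{Auxiliary results: orbits in general position}

\subsection{Products of two $G$-varieties}

\begin{theorem}\label{prod}
Let $X$ and $Y$ be irreducible $G$-varieties, and let $Q$ be the smallest element of $\PP(X)\cap\PP^-(Y)$. Then
\[
d(G:X\times Y)=d(Q:X)+d(Q^-:Y)+\dim\big(\Lambda_Q(X)\cap\Lambda_{Q^-}(Y)\big).
\]
\end{theorem}

For $X=G/K$ and $Y=G/H$, the left-hand side is the codimension of a general double coset of $H$ and $K$. The group $Q$ is then the smallest standard parabolic subgroup such that $G/Q$ has an ample effective $K$-stable divisor and $G/Q^-$ has an ample effective $H$-stable divisor. The first two terms on the right are $d(K:G/Q)$ and $d(H:G/Q^-)$.

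\begin{proof}
We may assume that $X$ and $Y$ are smooth and quasi-projective. Let $M$ be the Levi subgroup of $Q$. The local structure theorem gives
\[
X\setminus D_X\cong Q_u\times X_M,\qquad Y\setminus D_Y\cong Q_u^-\times Y_M,
\]
where $X_M$ and $Y_M$ are smooth irreducible $M$-varieties.

\emph{Step 1: $d(G:X\times Y)=d(M:X_M\times Y_M)$.}
The source and the target of the natural map
\[
\varphi\colon G\times^M(X_M\times Y_M)\to X\times Y
\]
have the same dimension. So it suffices to find a point at which $d\varphi$ is bijective.

For $x\in X_M$, the action identifies $\fr q_u$ with $T_xX/T_xX_M$. The action of $\fr q_u^-$ then defines a linear map $a_x\colon\fr q_u^-\to\fr q_u$. In the same way, $y\in Y_M$ defines $b_y\colon\fr q_u\to\fr q_u^-$. The differential of $\varphi$ at $[e,x,y]$ is bijective if and only if so is the operator
\[
\begin{pmatrix}1&a_x\\ b_y&1\end{pmatrix}\quad\text{on }\fr q_u\oplus\fr q_u^- .
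\]
We have $a_{m\cdot x}=\Ad(m)\,a_x\Ad(m)^{-1}$ for $m\in M$. Take a cocharacter $\gamma$ of the center of $M$ with positive weights on $\fr q_u$. Then $a_{\gamma(t)\cdot x}\to0$ as $t\to0$. Hence $d\varphi$ is bijective at $[e,\gamma(t)\cdot x,y]$ for general $t$.

\emph{Step 2: a prime divisor $E\subset X_M\times Y_M$ that is stable under the diagonal action of $M'$ is stable under $M'\times M'$.}
Linearize $\mathcal O(E)$ with respect to $M\times M$. Its canonical section $s$ is invariant under the diagonal copy of $M'$. Suppose that $s$ is not $M'\times M'$-invariant. Then $s$ has a nonzero component in a simple submodule $V_1\otimes V_2$ of $H^0(\mathcal O(E))$ on which $M'\times M'$ acts nontrivially. This component is diagonally invariant, so the $M'$-modules $V_1$ and $V_2$ are nontrivial and dual to each other.

Let $\sigma$ be the tensor product of a highest weight vector of $V_1$ and a lowest weight vector of $V_2$. Restrict $\sigma$ to $X_M\times\{y\}$ and to $\{x\}\times Y_M$ for general $x$ and $y$. We obtain effective divisors $D_1\subset X_M$ and $D_2\subset Y_M$ whose stabilizers in $M$ are opposite proper parabolic subgroups $Q_1\supseteq B\cap M$ and $Q_1^-$. The divisors $D_X+\overline{Q_u\cdot D_1}$ and $D_Y+\overline{Q_u^-\cdot D_2}$ show that $Q_1Q_u\in\PP(X)\cap\PP^-(Y)$. This contradicts the minimality of $Q$.

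\emph{Step 3.}
By Step 2, the divisor of an $M'$-invariant rational function on $X_M\times Y_M$ is $M'\times M'$-stable. Hence the function is $M'\times M'$-invariant. So the rational quotient of $X_M\times Y_M$ by $M'$ is $\bar X\times\bar Y$, where $k(\bar X)=k(X)^{Q'}$ and $k(\bar Y)=k(Y)^{(Q^-)'}$. The general orbits of the torus $M/M'$ on $\bar X$, $\bar Y$, and $\bar X\times\bar Y$ have the same dimensions as $\Lambda_Q(X)$, $\Lambda_{Q^-}(Y)$, and $\Lambda_Q(X)+\Lambda_{Q^-}(Y)$ respectively. Together with Step 1, this gives the formula.
\end{proof}

\subsection{The role of condition (G2)}

The next lemma is familiar for spherical varieties, where it describes the colors of type $b$ \cite{Lu01}.

\begin{lemma}\label{typeb}
Let $X$ be a smooth irreducible $G$-variety and $P=P(X)$. Assume that $\alpha\in\Pi\setminus\Pi_P$ is not orthogonal to some $\beta\in\Pi_P$. Then
\begin{enumerate}[\rm(i)]
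\item $f_\alpha$ annihilates every $B$-semi-invariant rational function on $X$ whose weight is orthogonal to $\alpha$;
\item no $B$-stable prime divisor of $X$ is moved both by $\alpha$ and by another simple root.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that the weight of a nonzero $U$-invariant weight section of a linearized line bundle is orthogonal to $\beta$.

(i) Write the function as $\sigma/\tau$, where $\sigma$ and $\tau$ are highest weight sections of one linearized line bundle, of weights $\lambda$ and $\nu$. Since $\langle\lambda,\alpha^\vee\rangle=\langle\nu,\alpha^\vee\rangle$, the section $\tau\cdot f_\alpha\sigma-\sigma\cdot f_\alpha\tau$ is $U$-invariant. Its weight $\lambda+\nu-\alpha$ is not orthogonal to $\beta$, so it is zero.

(ii) Suppose that a $B$-stable prime divisor $D$ is moved by $\alpha$ and by $\alpha'\ne\alpha$. Then $\alpha'\notin\Pi_P$. Let $\sigma$ be the canonical section of $\mathcal O(D)$ and $\lambda$ its weight. Put
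\[
a=\langle\lambda,\alpha^\vee\rangle,\quad a'=\langle\lambda,\alpha'^\vee\rangle,\quad p=-\langle\alpha',\alpha^\vee\rangle,\quad p'=-\langle\alpha,\alpha'^\vee\rangle .
\]
Here $a,a'>0$, and $p,p'$ are both zero or both positive. In either case the system
\[
(a+p)x+ay=a,\qquad a'x+(a'+p')y=a'
\]
has a solution. For this solution, $u:=xf_\alpha f_{\alpha'}\sigma+yf_{\alpha'}f_\alpha\sigma$ satisfies $e_\alpha u=af_{\alpha'}\sigma$ and $e_{\alpha'}u=a'f_\alpha\sigma$. Hence the section $f_\alpha\sigma\cdot f_{\alpha'}\sigma-\sigma u$ is $U$-invariant. Its weight $2\lambda-\alpha-\alpha'$ pairs positively with $\beta^\vee$, so it is zero.

Thus one of the sections $f_\alpha\sigma$ and $f_{\alpha'}\sigma$ vanishes on $D$. The corresponding vector field is then tangent to $D$, so the corresponding root does not move $D$. This is a contradiction.
\end{proof}

\begin{proposition}\label{generic}
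If {\rm(G2)} holds, then for every irreducible $G$-variety $X$,
\[
d(H:X)=c(X)+d(H:G/S_X).
\]
\end{proposition}

\begin{proof}
Put $Y=G/H$. For $\alpha\in\Pi$, let $P_0^\alpha\supseteq B^-$ be the parabolic subgroup whose Levi subgroup has as simple roots those orthogonal to $\alpha$. We first show that
\begin{equation}\label{e:G2}
Y\text{ contains a $P_0^\alpha$-stable divisor moved by }\alpha .
\end{equation}
Equivalently, the $\mathbf P^1$-bundle $G/P_0^\alpha\to G/P^\alpha$, $x\mapsto\bar x$, should contain an $H$-stable prime divisor dominating the base.

Over the open subset of the base where the $H$-orbits have maximal dimension, consider the closed $H$-stable set of points $x$ with $\dim H\cdot x=\dim H\cdot\bar x$. A proper connected subgroup of ${\rm PGL}_2$ has a fixed point on $\mathbf P^1$. So, by (G2), this set meets the general fiber. If it is not dense, one of its components gives the required divisor. If it is dense, there is an $H$-invariant rational function that is nonconstant on the general fiber, and we take a component of its divisor. This proves \eqref{e:G2}.

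We may assume that $X$ is smooth. Put $P=P(X)$, and let $Q$ be the smallest element of $\PP^-(Y)$ containing $P$. Every $P^-$-stable divisor of $Y$ is $Q^-$-stable. Hence
\begin{equation}\label{e:YQ}
d(P^-:Y)=d(Q^-:Y),\qquad\Lambda_{P^-}(Y)=\Lambda_{Q^-}(Y)\subseteq\XX(Q)_\QQ .
\end{equation}

Let $\alpha\in\Pi_Q\setminus\Pi_P$. If $\alpha$ were orthogonal to $\Pi_P$, we would have $P^-\subseteq P^\alpha_0$, and the divisor in \eqref{e:G2} would be $P^-$-stable but not $Q^-$-stable. So Lemma~\ref{typeb} applies to every such $\alpha$.

For each $\alpha'\in\Pi\setminus\Pi_Q$, choose a $B$-stable prime divisor of $X$ moved by $\alpha'$. By Lemma~\ref{typeb}(ii), it is $Q$-stable. The sum of these divisors has the stabilizer $Q$. Therefore $Q$ is the smallest element of $\PP(X)\cap\PP^-(Y)$.

Every $B$-semi-invariant rational function on $X$ is $P$-semi-invariant. By Lemma~\ref{typeb}(i), it is $Q$-semi-invariant if its weight is orthogonal to $\Pi_Q$. Hence
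\begin{equation}\label{e:XQ}
d(Q:X)=c(X),\qquad\Lambda_Q(X)=\Lambda(X)\cap\XX(Q)_\QQ .
\end{equation}
Theorem~\ref{prod} together with \eqref{e:YQ}, \eqref{e:XQ}, and \eqref{e:SY} now gives
\begin{align*}
d(H:X)=d(G:X\times Y)&=c(X)+d(P^-:Y)+\dim\big(\Lambda(X)\cap\Lambda_{P^-}(Y)\big)\\
&=c(X)+d(S_X:Y).
\end{align*}
Finally, $d(S_X:G/H)=d(H:G/S_X)$.
\end{proof}

\section{Auxiliary results: modality}

\subsection{The upper bound}
We use the contraction of $X$ to a horospherical variety, introduced in \cite{Po86} and applied to $B$ and $U$ in \cite{V86}.

\begin{proposition}\label{upper}
For every irreducible $G$-variety $X$,
\[
\md(H:X)\leqslant c(X)+\md(H:G/S_X).
\]
\end{proposition}

\begin{proof}
The right-hand side is an equivariant birational invariant. Passing to the normalization, then to the members of a covering by quasi-projective $G$-stable open subsets, and then to their closures, we reduce to the case of a projective $G$-variety $X$. Let $R$ be its homogeneous coordinate ring and $P=P(X)$.

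Filter $R$ by the heights of the highest weights of its isotypic components. By \cite{Po86} (see also \cite[\S7]{Ti11}), the Rees algebra is finitely generated. The associated graded algebra $\operatorname{gr}R$ is $R$ as a $G$-module, and in it the product of the isotypic components of types $\lambda$ and $\nu$ lies in that of type $\lambda+\nu$. Its algebra of $U$-invariants is $R^U$.

We obtain a projective family of $G$-varieties over $\mathbf A^1$, which is trivial with the fiber $X$ over $\mathbf A^1\setminus\{0\}$. Its fiber over $0$ is $X^\circ=\operatorname{Proj}\operatorname{gr}R$. The closure of $X_j\times(\mathbf A^1\setminus\{0\})$ meets $X^\circ$ in a subset of $(X^\circ)_j$ of dimension $\dim X_j$. So, by \eqref{e:mod},
\[
\md(H:X)\leqslant\md(H:X^\circ).
\]

The subspace $J=\fr u^-\cdot\operatorname{gr}R$ is spanned by the weight vectors of non-highest weights in the isotypic components. It is therefore an ideal, and the quotient is the domain $R^U$. All highest weights of $R$ lie in $\XX(P)$, so $J$ is $P^-$-stable and $P^-$ acts on the quotient by these characters. Thus $F=\operatorname{Proj}R^U$ is an irreducible closed $P^-$-stable subvariety of $X^\circ$, on which $S_X$ acts trivially, and $d(T:F)\leqslant c(X)$. The set $G\cdot F$ is closed, and $J$ contains no nonzero $G$-submodule. Hence the map $G\times^{P^-}F\to X^\circ$ is surjective.

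The torus $P^-/S_X$ acts modality-regularly on $F$. So $F$ is a finite union of $P^-$-stable subvarieties isomorphic to $C_i\times P^-/S_i$, where $S_i\supseteq S_X$, the action on $C_i$ is trivial, and $\dim C_i\leqslant c(X)$. Then $G\times^{P^-}F$ is the union of the varieties $C_i\times G/S_i$. The $H$-modality of each of them is at most $c(X)+\md(H:G/S_X)$.
\end{proof}

\subsection{Lowering the rank}

\begin{lemma}\label{assoc}
Let $P$ be a standard parabolic subgroup with Levi subgroup $L$, and let $\Xi\subseteq\XX(P)_\QQ$ be a subspace. If $w\in W$ normalizes $L$, then
\[
\md(H:G/S(P,\Xi))=\md(H:G/S(P,w\Xi)).
\]
\end{lemma}

\begin{proof}
The two subgroups are conjugate to $S_i=L_\Xi(P_i)_u$, $i=1,2$, where $P_1$ and $P_2$ are parabolic subgroups with the common Levi subgroup $L$. By \eqref{e:mod}, we have to show that the varieties
\[
I_i=\{(h,g)\in H\times G\mid g^{-1}hg\in S_i\}
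\]
have the same dimension.

All the data are defined over a finitely generated subring of $k$. Specializing at a general closed point of its spectrum preserves the dimensions. So we may assume that the data are defined over a finite field and that $G$ and $T$ are split. For every finite extension $\mathbf F$ of this field,
\[
|I_i(\mathbf F)|=|S_i(\mathbf F)|\sum_{h\in H(\mathbf F)}\chi_i(h),\qquad\chi_i=\operatorname{Ind}_{S_i(\mathbf F)}^{G(\mathbf F)}1 .
\]
The character $\chi_i$ is obtained from $\operatorname{Ind}_{L_\Xi(\mathbf F)}^{L(\mathbf F)}1$ by Harish-Chandra induction along $P_i$. This induction does not depend on the parabolic subgroup \cite[Prop.~6.1]{DM91}. As $|S_1(\mathbf F)|=|S_2(\mathbf F)|$, we get $|I_1(\mathbf F)|=|I_2(\mathbf F)|$ for all $\mathbf F$. The Lang--Weil estimate then gives $\dim I_1=\dim I_2$.
\end{proof}

By a \emph{modification} of a projective $G$-variety we mean a composite of blow-ups along proper closed $G$-stable subvarieties. The result is again a projective $G$-variety.

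A $G$-invariant $\QQ$-valued valuation of $k(X)$ is \emph{central} if it is trivial on $k(X)^B$. Its values on the $B$-semi-invariant functions define a linear form on $\Lambda(X)$. Nontrivial central valuations are divisorial \cite{Kn93}. We need the following theorem of Knop \cite[Lem.~3.1, Thm.~7.4]{Kn94}; see also \cite[\S22]{Ti11}.

\smallskip
\noindent\emph{If $X$ is affine, the linear forms defined by central valuations constitute a fundamental chamber of a finite reflection group of $\Lambda(X)^*$. The elements of this group are induced by elements of $W$ that preserve $\Lambda(X)$.}

\begin{lemma}\label{boundary}
Let $X$ be an irreducible projective $G$-variety, let $L$ be the Levi subgroup of $P=P(X)$, and let $\Xi_1$ be a hyperplane of $\Lambda(X)$. Then there are an element $w\in W$ normalizing $L$, a modification $X'\to X$, and a $G$-stable prime divisor $D\subset X'$ such that
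\[
c(D)=c(X),\qquad P(D)=P,\qquad\Lambda(D)=w\Xi_1 .
\]
\end{lemma}

\begin{proof}
Apply Knop's theorem to the affine cone $\widehat X$ over $X$ and the group $G\times\mathbf G_m$. The space $\Lambda(X)$ is the degree zero part of $\Lambda(\widehat X)$. By Subsection~\ref{s:lst}, the roots orthogonal to $\Lambda(\widehat X)$ are exactly the roots of $L$. So every element of $W$ that preserves $\Lambda(\widehat X)$ normalizes $L$ and preserves $\Lambda(X)$.

Choose a linear form on $\Lambda(\widehat X)$ whose restriction to $\Lambda(X)$ has the kernel $\Xi_1$. Some such $w$ takes it to the form of a central valuation. Restrict this valuation to $k(X)$. We obtain a divisorial central valuation $v$, whose linear form on $\Lambda(X)$ has the kernel $w\Xi_1$.

Blow up the center of $v$ repeatedly. All the centers are $G$-stable. By Zariski's lemma \cite[Lem.~2.45]{KM98}, after finitely many steps we reach a variety $X'$ on which the center is a divisor $D$ whose local ring is the valuation ring of $v$.

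By complete reducibility, every highest weight vector of the homogeneous coordinate ring of $D$ lifts to one of $X'$. Hence $P(D)\supseteq P$. For the same reason, the $B$-semi-invariant rational functions on $D$ are exactly the restrictions of those on $X'$ that have value $0$. Therefore $k(D)^B\cong k(X)^B$ and $\Lambda(D)=w\Xi_1$. Comparing \eqref{e:dim} for $X$ and for $D$, we get $P(D)=P$.
\end{proof}

\subsection{The lower bound}
The next proof starts from the local structure of the cotangent bundle, as in \cite{Kn90}, \cite{Kn94}, and \cite{Ti06}.

\begin{lemma}\label{lower}
Let $X$ be an irreducible $G$-variety, $P=P(X)$, $\Xi=\Lambda(X)$, and $S=S_X$. Then at least one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\md(H:G/S(P,\Xi_1))=\md(H:G/S)$ for some hyperplane $\Xi_1$ of $\Xi$;
\item $\md(H:X)\geqslant c(X)+\md(H:G/S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
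We may assume that $X$ is smooth and quasi-projective. Write $c=c(X)$ and $r=r(X)$. Let $L$ be the Levi subgroup of $P$, and let $\fr a\subseteq\fr t$ be the $k$-span of $\Xi$.

\emph{Step 1: the horospherical space.}
We have $\fr s^\perp=\fr a\oplus\fr p_u^-$ and $T^*(G/S)=G\times^S\fr s^\perp$. Put
\[
\mathcal Y=\{[g,\eta]\in G\times^{P^-}(\fr a+\fr p_u^-)\mid\Ad(g)\eta\in\fr h^\perp\}.
\]
By \eqref{e:mu},
\begin{equation}\label{e:Y}
\md(H:G/S)=\dim\mathcal Y-\dim P_u .
\end{equation}
The fiber of $\mathcal Y$ over $z\in G/P^-$ is a vector space. Its image under the natural projection $\mathcal Y\to\fr a$ is the annihilator in $\fr a$ of the Lie algebra of $A_z$, which is a rational subspace. So the part of $\mathcal Y$ over each member of the decomposition \eqref{e:strat} is a vector bundle that maps onto a rational subspace of $\fr a$.

Choose such a part of dimension $\dim\mathcal Y$. If its image is contained in the span of a hyperplane $\Xi_1$ of $\Xi$, then \eqref{e:Y}, applied to $S$ and to $S(P,\Xi_1)$, gives (a). So we assume that its image is $\fr a$, and prove (b).

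Let $M\supseteq L$ be the centralizer of $\fr a$ in $G$. Let $\fr a_0\subseteq\fr a$ be the dense open set of elements with the centralizer $M$. By our assumption, the preimage $\mathcal Y_0$ of $\fr a_0$ in $\mathcal Y$ has dimension $\dim\mathcal Y$. Put
\[
\fr n=\fr p_u\cap\fr m,\qquad\fr n^-=\fr p_u^-\cap\fr m,\qquad P_M^-=P^-\cap M .
\]
Let $\gamma$ be minus the sum of the coroots of the roots of $\fr n$. This is a cocharacter of the center of $L$ with the image in $L_\Xi$. Its weights are positive on $\fr n^-$ and negative on $\fr n$.

\emph{Step 2: a family of $\gamma$-fixed covectors.}
Let $\fr m_0$ be the set of $\eta\in\fr m$ such that $\operatorname{ad}\eta$ is invertible on $\fr g/\fr m$, and put $\Sigma=\mu^{-1}(\fr m_0)\subseteq T^*X$. The map $G\times^M\fr m_0\to\fr g$ is \'etale, hence so is its base change $G\times^M\Sigma\to T^*X$. By \eqref{e:dim}, the $M$-variety $\Sigma$ is smooth of pure dimension
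\begin{equation}\label{e:Sigma}
2\dim X-\dim G/M=2(c+r)+2\dim\fr n .
\end{equation}

Take an open subset $P_u\times X_L$ of $X$ given by the local structure theorem, and shrink $X_L$ so that all $L$-orbits in it have dimension $r$. The projection to $X_L$ embeds $T^*X_L$ into $T^*X$. A covector $p\in T^*X_L$ is fixed by $L_\Xi$ and annihilates the tangent space to the $P_u$-orbit. Hence
\[
\mu(p)\in\xi(p)+\fr n_1,
\]
where $\xi(p)\in\fr a$ and $N_1$ is the centralizer of $\gamma$ in $P_u$. The map $\xi\colon T^*X_L\to\fr a$ is linear and surjective on each cotangent space, so its fibers have dimension $2c+r$.

No root of $\fr n_1$ is a root of $M$. Therefore the map $N_1\times\fr a_0\to\fr a_0+\fr n_1$ given by the adjoint action is an isomorphism. So, if $\xi(p)\in\fr a_0$, there is a unique $u(p)\in N_1$ with $\mu(u(p)\cdot p)=\xi(p)$. The covectors $u(p)\cdot p$ form a smooth irreducible $L$-stable subvariety $F\subseteq\Sigma$ of dimension $2(c+r)$, fixed pointwise by $\gamma$. The map $\mu\colon F\to\fr a_0$ is surjective, and its fibers have dimension $2c+r$.

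\emph{Step 3: the attracting set of $F$.}
Let $p\in F$, and write $T_p\Sigma=T^-\oplus T^0\oplus T^+$ according to the signs of the weights of $\gamma$. The stabilizer $\fr g_p$ meets $\fr p_u$ trivially. So $T^-$ contains the subspace $\fr n\cdot p$ of dimension $\dim\fr n$. Also $T^0\supseteq T_pF$.

The image of $d\mu_p$ is $\fr g_p^\perp$, and it contains $[\fr g,\mu(p)]=\fr m^\perp$. Moreover, $T_p\Sigma=d\mu_p^{-1}(\fr m)$. It follows that no nonzero element of $\fr n$ is orthogonal to $d\mu_p(T_p\Sigma)$. Hence $d\mu_p$ maps $T^+$ onto $\fr n^-$. By \eqref{e:Sigma}, we conclude that
\begin{equation}\label{e:weights}
T^-=\fr n\cdot p,\qquad T^0=T_pF,\qquad d\mu_p\colon T^+\xrightarrow{\ \sim\ }\fr n^- .
\end{equation}

In particular, $F$ is open in the fixed locus of $\gamma$ in $\Sigma$. By \cite{BB73}, the set
\[
\Sigma^+=\{q\in\Sigma\mid\lim_{t\to0}\gamma(t)\cdot q\text{ exists and lies in }F\}
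\]
is a smooth subvariety, and the fiber of the limit map over $p$ is $\gamma$-equivariantly isomorphic to $T^+$. The set $\Sigma^+$ is stable under $L$ and under the unipotent radical of $P_M^-$, which is contracted by $\gamma$. So it is $P_M^-$-stable.

The moment map sends the fiber over $p$ to $\mu(p)+\fr n^-$. This is an equivariant map between affine spaces contracted by $\gamma$ to a point. By \eqref{e:weights}, its differential at that point is bijective, so it is an isomorphism. Thus
\begin{equation}\label{e:fibers}
\mu\colon\Sigma^+\to\fr a_0+\fr n^-\ \text{ is surjective, with fibers of dimension }2c+r .
\end{equation}

Again by \eqref{e:weights}, the map $M\times^{P_M^-}\Sigma^+\to\Sigma$ is \'etale at the points $[e,p]$, $p\in F$. Its \'etale locus is open and $M$-stable, and $\gamma$ contracts $\Sigma^+$ to $F$. So the map is \'etale everywhere. Consequently,
\begin{equation}\label{e:etale}
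G\times^{P_M^-}\Sigma^+\to T^*X\ \text{ is \'etale.}
\end{equation}

\emph{Step 4: counting dimensions.}
Put
\[
\mathcal Y_M=\{[g,\eta]\in G\times^{P_M^-}(\fr a_0+\fr n^-)\mid\Ad(g)\eta\in\fr h^\perp\}.
\]
By \eqref{e:fibers} and \eqref{e:etale}, $\dim\mu^{-1}(\fr h^\perp)\geqslant2c+r+\dim\mathcal Y_M$.

For $\xi\in\fr a_0$, every element of $\xi+\fr p_u^-$ is $P_u^-$-conjugate to one whose semisimple part is $\xi$, and the latter lies in $\xi+\fr n^-$. So the natural map $\mathcal Y_M\to\mathcal Y_0$ is surjective, and $\dim\mathcal Y_M\geqslant\dim\mathcal Y$. Using \eqref{e:mu}, \eqref{e:dim}, and \eqref{e:Y}, we obtain
\[
\md(H:X)\geqslant2c+r+\dim\mathcal Y-(c+r+\dim P_u)=c+\md(H:G/S).\qedhere
\]
\end{proof}

\section{Main results: proofs}

\subsection{Proof of Theorem \ref{t2}}
Denote the right-hand side of \eqref{e:max} by $m(X)$. It is an equivariant birational invariant, so Proposition~\ref{upper} gives the inequality $\leqslant$ in \eqref{e:max}. For the opposite inequality we may assume that $X$ is a projective $G$-variety. We prove by induction on $r(X)$ that $X$ has a modification whose $H$-modality is at least $m(X)$.

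In case (b) of Lemma~\ref{lower}, the variety $X$ itself will do. This is the only possible case if $r(X)=0$.

In case (a), apply Lemma~\ref{boundary} to $\Xi_1$. We obtain a modification $X'\to X$ and a divisor $D\subset X'$ with $r(D)=r(X)-1$. By Lemma~\ref{assoc},
\begin{align*}
m(D)&=c(X)+\md(H:G/S(P,w\Xi_1))\\
&=c(X)+\md(H:G/S(P,\Xi_1))=m(X).
\end{align*}
By induction, $D$ has a modification $D'$ with $\md(H:D')\geqslant m(X)$. Blow up $X'$ successively along the same centers. The strict transform of $D$ in the resulting variety $X''$ is $D'$. Hence $\md(H:X'')\geqslant m(X)$.\qed

\subsection{Proof of Theorem \ref{main}}
We prove (M)$\Rightarrow$(T)$\Rightarrow$(G)$\Rightarrow$(M). The first implication is trivial.

1. We show that (G1) holds if and only if $H$ acts modality-regularly on all horospherical spaces. By \eqref{e:horo}, the latter property means that
\[
d(H:Z)+\dim A_\gen C-\dim A_ZC\leqslant d(H:G/P)
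\]
for all $P$, all $Z$, and all subtori $C\subseteq T_P$. We have
\[
\dim A_\gen C-\dim A_ZC\leqslant\dim A_\gen A_ZC-\dim A_ZC\leqslant\dim A_\gen/(A_\gen\cap A_Z),
\]
and both inequalities are equalities for $C=A_Z$. This proves the claim.

2. Suppose that (G2) fails for $\alpha$. The set of $g$ with $\pi_\alpha(P^\alpha\cap g^{-1}Hg)={\rm PGL}_2$ is constructible, so it then contains a dense open subset of $G$. Thus the stabilizer in $H$ of a general point of $G/P^\alpha$ has an open orbit in the fiber $\mathbf P^3$ of $X_\alpha$. Hence $d(H:X_\alpha)=d(H:G/P^\alpha)$.

The matrices of rank one form a quadric $\mathbf P^1\times\mathbf P^1\subset\mathbf P^3$, and ${\rm PGL}_2$ acts trivially on one of its factors. The corresponding divisor of $X_\alpha$ therefore has an equivariant surjection onto $G/P^\alpha\times\mathbf P^1$, with the trivial action on $\mathbf P^1$. So $\md(H:X_\alpha)\geqslant d(H:X_\alpha)+1$. Together with part~1, this proves (T)$\Rightarrow$(G).

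3. Assume (G), and let $X$ be an irreducible $G$-variety. Proposition~\ref{upper}, part~1, and Proposition~\ref{generic} give in turn
\[
\md(H:X)\leqslant c(X)+\md(H:G/S_X)=c(X)+d(H:G/S_X)=d(H:X).
\]
Since $\md(H:X)\geqslant d(H:X)$, this proves (M) and the last assertion of the theorem.\qed

\section{Applications}

\begin{corollary}\label{c1}
Let $G$ be semisimple. Assume that, for every fundamental weight, some positive multiple of it is the highest weight of a simple module containing a nonzero $H$-fixed vector. Then $H$ is a modality-regular subgroup if and only if it acts modality-regularly on all flag varieties of $G$.
\end{corollary}

\begin{proof}
By the Borel--Weil theorem, every ample line bundle on a flag variety $G/P$ has a power with a nonzero $H$-invariant section. Such a section does not vanish at a general point $z$, so $H_z$ acts trivially on the fiber of this power at $z$. The ample bundles span $\XX(P)_\QQ$, hence $A_\gen$ is trivial. So (G1) means that $H$ acts modality-regularly on the flag varieties.

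For $P=P_0^\alpha$, the divisor of such a section meets the general fiber of $G/P_0^\alpha\to G/P^\alpha$ in a nonempty finite set. This set is preserved by the stabilizer of the fiber in $H$, which gives (G2).
\end{proof}

The next corollary shows that, for simple $G$, the Borel subgroups are the only modality-regular subgroups of dimension greater than $\dim U$.

\begin{corollary}\label{c2}
Let $G$ be simple and let $H$ be a modality-regular subgroup. Then either $H$ is a Borel subgroup, or the stabilizer in $H$ of a general point of $G/B$ is finite.
\end{corollary}

\begin{proof}
By \eqref{e:G2}, every simple root moves a $B^-$-stable divisor of $G/H$. By the local structure theorem, $U^-=(B^-)_u$ acts freely on an open subset of $G/H$. So, for general $z\in G/B^-$, the identity component of $H_z$ is a torus isomorphic to $A_\gen\subseteq T$.

By (M) and Lemma~\ref{assoc}, the number $d(H:G/CU^-)$ does not change if a subtorus $C\subseteq T$ is replaced by $w(C)$, $w\in W$. Taking $C=A_\gen$ in \eqref{e:horo}, we see that $A_\gen$ is $W$-stable. Hence it is trivial or equal to $T$.

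In the latter case, a general Borel subgroup $B_1$ satisfies $\fr h\cap\fr b_1=\fr t_1$, where $T_1$ is a maximal torus of $G$. The maximal tori of $H$ are conjugate, and each of them lies in only finitely many Borel subgroups of $G$. So $H$ has an open orbit on $G/B$, and $\fr h+\fr b_1=\fr g$. As $\fr h$ is $T_1$-stable, it is the Borel subalgebra opposite to $\fr b_1$.
\end{proof}

A symmetric subgroup of $G$ is \emph{split} if its involution acts by inversion on some maximal torus.

\begin{corollary}\label{c3}
Let $G$ be simple and let $H$ be a connected reductive spherical subgroup. Then $H$ is modality-regular if and only if it is a split symmetric subgroup, or the pair $(G,H)$ is locally isomorphic to $({\rm SL}_{2n+1},{\rm Sp}_{2n})$ or $({\rm SO}_{2n+1},{\rm GL}_n)$. In these cases
\[
\md(H:X)=d(H:X)=c(X)+r(X)
\]
for every irreducible $G$-variety $X$.
\end{corollary}

\begin{proof}
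A spherical subgroup has dimension at least $\dim U$. So, if $H$ is modality-regular, Corollary~\ref{c2} gives $\dim H=\dim U$. In Kr\"amer's classification \cite{Kr79}, the pairs with this property are exactly those listed.

The same tables show that each of these pairs satisfies the assumption of Corollary~\ref{c1}. A spherical subgroup has finitely many orbits on every flag variety, so Corollary~\ref{c1} applies. Since $A_\gen$ is trivial, \eqref{e:horo} gives $d(H:G/S_X)=r(X)$.
\end{proof}

\begin{corollary}\label{c4}
Let $G$ be semisimple, and let $\chi\colon U\to\mathbf G_a$ be a homomorphism that is nontrivial on every simple root subgroup. Then $H=\ker\chi$ is a modality-regular subgroup.
\end{corollary}

\begin{proof}
By Corollary~\ref{c1}, it suffices to consider the flag varieties. For a $T$-fixed point $z$, the modality of $H$ on the cell $U\cdot z$ is $1$ if $\chi$ is trivial on $U_z$, and $0$ otherwise. The group $U_z$ contains a simple root subgroup unless $G_z=B^-$, and in that case the cell is open.
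\end{proof}

\begin{corollary}\label{c5}
Let $H$ be a connected subgroup of ${\rm SL}(V)$, where $\dim V\geqslant2$, and let $m\geqslant\max(2,\dim H)$. Then $H$ is a modality-regular subgroup of $G={\rm SL}(V^{\oplus m})$.
\end{corollary}

\begin{proof}
Put $n=m\dim V$. We claim that, for every nonzero $\xi\in\fr{sl}(V)$, the zero set of the vector field $\xi$ on any flag variety $G/P$, $P\neq G$, has codimension at least $m$.

It suffices to treat the Grassmannian of $j$-planes, $0<j<n$. By semicontinuity, we may assume that $[\xi]$ lies in the closed orbit of $\mathbf P(\fr{sl}(V))$. Then $\xi$ acts on $V^{\oplus m}$ by an operator $N$ of rank $m$ with $N^2=0$. Consider the $N$-stable $j$-planes $E$ with $\dim NE=\rho$. Put $a=j-\rho\geqslant1$ and $b=n-m-a\geqslant0$. Choosing $NE$, then $E\cap\ker N$, and then $E$, we find that these planes depend on $\rho(m-\rho)+ab$ parameters. So their set has codimension $a(m-\rho)+\rho b$. This is at least $m$ if $b\geqslant1$. If $b=0$, then $a=n-m\geqslant m$ and $m-\rho=n-j\geqslant1$, so it is again at least $m$. The claim follows.

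Hence the set of pairs $([\xi],z)\in\mathbf P(\fr h)\times G/P$ with $\xi\cdot z=0$ has dimension less than $\dim G/P$. So the locus where $\dim H_z=i$ has codimension at least $i$. Thus $H$ acts on $G/P$ modality-regularly and with finite general stabilizers. This gives (G1). It also gives (G2), because $P^\alpha\ne G$ for $n\geqslant3$.
\end{proof}

\end{document}
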